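\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}[1]{\mathbb{A}^{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title{A direct proof that fixed point free locally nilpotent
derivations of $\A{2}$-fibrations have slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Babu and Das provides a slice for every fixed point free
locally nilpotent derivation of an $\A{2}$-fibration over a Noetherian
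$\Q$-algebra. We deduce this theorem directly from the case of a field,
by integrating a closed $1$-form. No structure theorem for affine
fibrations and no cancellation theorem is used.
\end{abstract}

\section{Introduction}\label{Sec_Intro}

All rings are commutative and have an identity. For a ring $R$, we write
$R^{[n]}$ for a polynomial $R$-algebra in $n$ variables and $k(P)$ for the
residue field at $P\in\Spec R$. An \emph{$\A{n}$-fibration} over $R$ is a
finitely generated flat $R$-algebra $A$ whose fibre $A\otimes_R k(P)$ is
$k(P)^{[n]}$ for every $P$. An $R$-derivation $D$ of $A$ is \emph{locally
nilpotent} (an \emph{$R$-LND}) if each element of $A$ is killed by a power
of $D$, and it is \emph{fixed point free} if $D(A)$ generates the unit
ideal. A \emph{slice} is an element $s$ with $D(s)=1$. When
$\Q\subseteq R$ and an $R$-LND $D$ has a slice $s$, Taylor's formula gives
$A=\Ker(D)[s]=\Ker(D)^{[1]}$ (the \emph{slice theorem},
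\cite[Proposition 2.1]{Wright}).

\medskip

This article concerns the following question.

\begin{prob}\label{Prob}
Must a fixed point free $R$-LND of an $\A{2}$-fibration $A$ over a
$\Q$-algebra $R$ admit a slice?
\end{prob}

For $A=R^{[2]}$ the answer is yes. This is due to Rentschler \cite{Ren}
over fields, to Daigle--Freudenburg \cite{DF} over UFDs, and to
Bhatwadekar--Dutta \cite{BD} over Noetherian domains. Over arbitrary
$\Q$-algebras it is due to Berson--van den Essen--Maubach \cite{BEM} for
derivations of divergence zero, and to van den Essen \cite{Essen} in
general. El~Kahoui--Ouali \cite{KO1,KO2} extended it to stably polynomial
fibrations. For arbitrary fibrations over a Noetherian base one has the
theorem of Babu--Das \cite[Theorem A and Theorem 4.4]{BaDa}.

\begin{thmA}
Suppose that $D$ is a fixed point free $R$-LND of an $\A{2}$-fibration $A$
over a Noetherian $\Q$-algebra $R$.
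\begin{enumerate}
\item[\rm(I)] $D$ has a slice, so that $A=\Ker(D)^{[1]}$, and $\Ker(D)$ is
an $\A{1}$-fibration over $R$.
\item[\rm(II)] If the module of differentials of $A$ over $R$ is extended
from $R$, or if $R$ is seminormal, then $\Ker(D)\cong\Sym_R(N)$ for an
invertible $R$-module $N$. In particular, over a normal domain,
$A\cong\Sym_R(I)^{[1]}$ for an invertible ideal $I$.
\end{enumerate}
\end{thmA}

The argument of \cite{BaDa}, the only earlier one known to us, starts from
van den Essen's theorem on $R^{[2]}$ and Asanuma's structure theorem for
affine fibrations \cite{Asanuma} (see also Remark \ref{Rem_BD}). It further
uses Hamann's cancellation theorem \cite{Hamann}, the Bass--Connell--Wright
theorem \cite{BCW} and, in the seminormal case, Swan's theorem on Picard
groups of polynomial rings \cite{Swan}.

We prove Theorem A without any of these five results. Besides the slice
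theorem, the only fact on LNDs that we quote is Rentschler's theorem over a
field. The other inputs are general commutative algebra.

The idea is the following. Suppose that $R$ is a domain and that $A$ has a
relative volume form $\omega$. The contraction of $\omega$ with $D$ is a
closed $1$-form, hence equals $df$ for some $f\in A$, and then
\[
0\longrightarrow R[T]\xrightarrow{\;T\mapsto f\;}A
\xrightarrow{\;D\;}A\longrightarrow 0
\]
is exact. Both the existence of $f$ and this exactness follow from one
observation: a complex of flat modules is exact if its fibres are. A volume
form need not exist, but it does exist locally on a finite birational
extension of $R$. A common denominator for that extension then kills
$A/D(A)$, and Noetherian induction finishes the proof.

The closest precedent is the description of a divergence-free derivation of
$R[X,Y]$ as a Jacobian derivation, used in \cite{BEM} (compare
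\cite{DF,BD}); our $f$ is its coordinate-free version. Reducing to a domain
through the surjectivity of $D$ is also in the spirit of \cite{BEM}. The
fibre criterion for exactness is known as well \cite{Foxby,Neeman}. Our
contribution is to show that it can replace the structure theory.

\medskip

Section \ref{Sec_Prelim} lists the quoted results. Section \ref{Sec_Pic}
treats invertible modules and supplies the volume form. Theorem A is proved
in Section \ref{Sec_Main}. Section \ref{Sec_Ex} shows by an example that the
finite extension is needed.

\section{Preliminaries}\label{Sec_Prelim}

From now on $R$ is a Noetherian $\Q$-algebra and $A$ is an
$\A{2}$-fibration over $R$.

\subsection*{Notation:}

\begin{tabular}{lcl}
$B^*$ &:& the units of a ring $B$.\\
$K$ &:& the total quotient ring of $R$.\\
$\overline R$ &:& the integral closure of $R$ in $K$.\\
$M_S$, $D_S$ &:& $M\otimes_R S$ and $D\otimes 1$, for an $R$-algebra $S$.\\
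$\Omega^i_R(A)$ &:& the module of differential $i$-forms of $A$ over $R$.
\end{tabular}

\subsection*{Definitions:}

A module is \emph{invertible} if it is finitely generated projective of
rank one. An $A$-module $L$ is \emph{extended from $R$} if
$L\cong A\otimes_R N$ for an $R$-module $N$. Since $A$ is faithfully flat,
$N$ is invertible whenever $L$ is.

A reduced ring is \emph{seminormal} if every solution of $a^2=b^3$ in it
has the form $(a,b)=(t^3,t^2)$. Normal domains are seminormal.

The \emph{contraction} $i_D$ with an $R$-derivation $D$ is the $A$-linear
operator on forms given by $i_D(da)=D(a)$ and
$i_D(da\wedge db)=D(a)\,db-D(b)\,da$. It satisfies $i_D\circ i_D=0$.

\subsection*{Preliminary results:}

An $\A{n}$-fibration over $R$ is flat and finitely presented with smooth
fibres, so it is smooth and its module of differentials is projective of
rank $n$. Thus each $\Omega^i_R(A)$ is $R$-flat, and $\Omega^2_R(A)$ is an
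invertible $A$-module. Forms, $d$ and $i_D$ commute with base change. Base
change also preserves fibrations and fixed point free LNDs.

The first result we quote is Rentschler's \cite{Ren}.

\begin{thm}\label{Rentschler}
Let $k$ be a field of characteristic zero. Every $k$-LND of $k^{[2]}$ has
the form $p(x)\,\partial/\partial y$ in suitable coordinates $x,y$. Hence a
fixed point free one is $\partial/\partial y$ in suitable coordinates.
\end{thm}

The second is the Mori--Nagata theorem \cite[(33.10)]{Nagata}.

\begin{thm}\label{MN}
If $R$ is a Noetherian domain, then $\overline R$ is a Krull domain. Thus
there is a family of discrete valuation rings $V$ of $K$ for which the
natural maps give an exact sequence
$0\to\overline R\to K\to\bigoplus_V K/V$.
\end{thm}

The last is a standard description of seminormality. It is needed only for
the seminormal case of Theorem A(II).

\begin{thm}\label{Semi}
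Let $R\subseteq S$ be a finite extension of reduced $\Q$-algebras, with $R$
seminormal. Then $R$ is the kernel of the map
$S\to(S\otimes_RS)_{\rm red}$, $b\mapsto b\otimes1-1\otimes b$.
\end{thm}

Indeed, Manaresi \cite[Section I]{Manaresi} identifies this kernel with the
weak normalization of $R$ in $S$. In characteristic zero that is a
subintegral extension of $R$, and a seminormal ring has no proper reduced
subintegral extension \cite[Sections 2 and 3]{Swan}.

\section{Invertible modules over $\A{2}$-fibrations}\label{Sec_Pic}

In this section $R$ is reduced and $L$ is an invertible $A$-module. Then
$K$ is a finite product of fields and $A_K=K^{[2]}$, so $L_K$ is free. We
fix an identification $L_K=A_K$. This makes $L$ and its dual $L^{-1}$ into
$A$-submodules of $A_K$ with $L^{-1}L=A$. Put
\[
F=L^{-1}\otimes_R L,\qquad e=1\otimes1\in A_K\otimes_KA_K=F_K .
\]
The $R$-module $F$ is flat, so $F\subseteq F_S\subseteq F_K$ for every ring
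$S$ between $R$ and $K$. The next lemma is an instance of faithfully flat
descent.

\begin{lem}\label{Lem_e}
If $e\in F$, then $L=NA\cong A\otimes_RN$, where $N=L\cap K$.
\end{lem}

\begin{proof}
Tensoring the exact sequence $0\to N\to K\to A_K/L$ with the flat module
$A$ gives
\[
A\otimes_RN\cong NA=\{a\in A_K : a\otimes1\in A\otimes_RL\}.
\]
For $a\in L$ we have $aL^{-1}\subseteq A$, so
$a\otimes1=(a\otimes1)e\in A\otimes_RL$. Hence $L\subseteq NA\subseteq L$.
\end{proof}

Part (II) of the following proposition is a known consequence of the
theorems of Asanuma and Swan, which we do not use. Only part (I), for a
domain, is needed to construct the slice.

\begin{prop}\label{Prop_Pic}
{\rm(I)} There is a ring $S$ with $R\subseteq S\subseteq K$, finite over
$R$, such that $L_S$ is extended from $S$.

{\rm(II)} If $R$ is seminormal, then $L$ is extended from $R$.
\end{prop}

\begin{proof}
(I) We claim that $e\in F_{\overline R}$. Both $K$ and $\overline R$ are
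the products of the corresponding rings of the domains $R/P$, with $P$
minimal. So, for this claim, we may assume that $R$ is a domain.

Let $V$ be a discrete valuation ring of $K$ containing $R$, with
uniformizer $\pi$. In the Noetherian domain $A_V\subseteq A_K$ the element
$\pi$ is prime, because $A_V/\pi A_V=(V/\pi V)^{[2]}$. Since
$A_V[1/\pi]=K^{[2]}$ is a UFD, so is $A_V$ \cite[Theorem 20.2]{Matsumura}.
Therefore $L_V=uA_V$ with $u\in A_K^*=K^*$, and
$e=u^{-1}\otimes u\in F_V$. Tensoring the sequence of Theorem \ref{MN} with
$F$ now proves the claim.

An expression for $e$ in $F_{\overline R}$ involves finitely many elements
of $\overline R$. They generate a finite $R$-algebra $S$ with $e\in F_S$.
Lemma \ref{Lem_e}, applied over $S$, gives
$L_S=NA_S\cong A_S\otimes_SN$ for an invertible $S$-module $N\subseteq K$.

\medskip

(II) Keep $S$ and $N$ as above. Locally on $\Spec S$ the module $N$ has a
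generator $u$; this is a basis of $L_S$, and $e=u^{-1}\otimes u$. Hence a
homomorphism $\varphi$ from $S$ to a field $k$ sends $e$ to
$\ell^{-1}\otimes\ell\in F_k$, where $\ell$ is a basis of $L_k$ and
$\ell^{-1}$ is the dual basis. This tensor is independent of $\ell$, since
$A_k^*=k^*$. It therefore depends only on $\varphi|_R$.

The reduced Noetherian ring $T=(S\otimes_RS)_{\rm red}$ embeds in a finite
product of fields, and the two natural maps $S\to T$ agree on $R$. As $F$
is flat, the two images of $e$ in $F_T$ are equal. Theorem \ref{Semi} and
flatness give $e\in F$, and Lemma \ref{Lem_e} applies.
\end{proof}

\section{Slices of fixed point free LNDs of $\A{2}$-fibrations}
\label{Sec_Main}

We begin with the fibre criterion for exactness (compare
\cite{Foxby,Neeman}) and include its short proof. The modules in it need
not be finitely generated.

\begin{lem}\label{Lem_Fibre}
A complex $G$ of flat $R$-modules is exact if $G\otimes_Rk(P)$ is exact for
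every $P\in\Spec R$.
\end{lem}

\begin{proof}
Otherwise, choose an ideal $I$ maximal among those for which $G/IG$ is not
exact. For $a\in R\setminus I$, flatness gives a short exact sequence of
complexes
\[
0\longrightarrow G/(I:a)G\xrightarrow{\;a\;}G/IG\longrightarrow
G/(I+aR)G\longrightarrow0 .
\]
The last complex is exact, so the map $a$ induces an isomorphism on
homology. Maximality of $I$ forces $(I:a)=I$. Thus $I$ is prime, and every
$a\notin I$ acts bijectively on the homology of $G/IG$. This homology
therefore equals its localization at $I$, which is the homology of
$G\otimes_Rk(I)$ and so is zero. This is a contradiction.
\end{proof}

The de Rham complex of $k[x,y]$ is a resolution of $k$ when $k$ has
characteristic zero. So Lemma \ref{Lem_Fibre} shows that
\begin{equation}\label{Eq_dR}
0\longrightarrow R\longrightarrow A\xrightarrow{\;d\;}\Omega^1_R(A)
\xrightarrow{\;d\;}\Omega^2_R(A)\longrightarrow0
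\end{equation}
is exact. This leads to a special case of Theorem A. For $N=R$, the map
$\omega$ below is just a volume form.

\begin{prop}\label{Prop_Vol}
Let $D$ be a fixed point free $R$-LND of $A$. Let $N$ be an invertible
$R$-module and $\omega\colon N\to\Omega^2_R(A)$ an $R$-linear map whose
image generates $\Omega^2_R(A)$ over $A$. Assume that $i_D\omega(n)$ is
closed for all $n\in N$; this is automatic when $R$ is a domain. Then $D$
is surjective and $\Ker(D)\cong\Sym_R(N)$.
\end{prop}

\begin{proof}
Let $P\in\Spec R$ and $k=k(P)$. By Theorem \ref{Rentschler}, $A_k=k[x,y]$
with $D_k=\partial/\partial y$. If $\nu$ is a basis of $N_k$, then
$\omega_k(\nu)$ generates $\Omega^2_k(A_k)$. Hence
\begin{equation}\label{Eq_Fibre}
\omega_k(\nu)=c\,dy\wedge dx\quad\text{and}\quad
i_{D_k}\omega_k(\nu)=c\,dx\qquad\text{for some }c\in k^*.
\end{equation}
When $R$ is a domain, the case $P=0$ shows that $i_D\omega(n)$ is closed,
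because $\Omega^2_R(A)$ is torsion-free over $R$.

Since \eqref{Eq_dR} is exact and $N$ is projective, there is an $R$-linear
map $f\colon N\to A$ with $d(f(n))=i_D\omega(n)$. We have
$D(f(n))=i_Di_D\omega(n)=0$. Extending $f$ to an algebra homomorphism, we
obtain a complex of flat $R$-modules
\[
0\longrightarrow\Sym_R(N)\xrightarrow{\;f\;}A\xrightarrow{\;D\;}A
\longrightarrow0 .
\]
By \eqref{Eq_Fibre}, $f_k(\nu)\in cx+k$. So the fibre of this complex at
$P$ is the exact sequence
\[
0\longrightarrow k[x]\longrightarrow k[x,y]
\xrightarrow{\;\partial/\partial y\;}k[x,y]\longrightarrow0 .
\]
Lemma \ref{Lem_Fibre} completes the proof.
\end{proof}

The general case now follows.

\begin{proof}[Proof of Theorem A]
(I) Suppose that the $R$-module $M=A/D(A)$ is nonzero. Choose an ideal $I$
maximal among those with $IM\neq M$. As $M/IM$ is the cokernel of
$D_{R/I}$, we may replace $R$ by $R/I$. Then
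\[
M\neq0\qquad\text{and}\qquad aM=M\ \text{ for every nonzero }a\in R .
\]
For nonzero $a,b$ we get $abM=M\neq0$, so $R$ is a domain.

Apply Proposition \ref{Prop_Pic}(I) to $L=\Omega^2_R(A)$. It gives a finite
extension $S\subseteq K$ of $R$ such that $\Omega^2_S(A_S)$ is extended
from $S$. By Proposition \ref{Prop_Vol}, $D_S$ is surjective. Choose a
nonzero $a\in R$ with $aS\subseteq R$. Then $aA_S\subseteq A\subseteq A_S$,
and so
\[
aA\subseteq aD_S(A_S)=D_S(aA_S)\subseteq D(A).
\]
Thus $M=aM=0$, a contradiction.

Hence $D$ is surjective, and in particular it has a slice $s$. Put
$C=\Ker(D)$. By the slice theorem, $A=C[s]=C^{[1]}$ and
$D=\partial/\partial s$. The $R$-algebra $C\cong A/sA$ is finitely
generated, and it is flat as a direct summand of $A$. For $k=k(P)$ we have
$A_k=C_k[s]$, so $C_k=\Ker(D_k)=k^{[1]}$ by Theorem \ref{Rentschler}.
Therefore $C$ is an $\A{1}$-fibration.

\medskip

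(II) Under either hypothesis, $\Omega^2_R(A)\cong A\otimes_RN$ with $N$
invertible: take exterior squares in the first case, and use Proposition
\ref{Prop_Pic}(II) in the second. If $R$ is a domain, Proposition
\ref{Prop_Vol} applies at once, and $N$ is isomorphic to an invertible
ideal.

In general, the slice provides the closed forms that we need. As
$\Omega^1_R(C)$ is invertible, $\Omega^2_R(C)=0$, and
$\theta\mapsto ds\wedge\theta$ induces an isomorphism
$A\otimes_C\Omega^1_R(C)\cong\Omega^2_R(A)$. Reducing modulo $s$ gives
$\Omega^1_R(C)\cong C\otimes_RN$. So we may regard $N$ as an $R$-submodule
of $\Omega^1_R(C)$ that generates it over $C$. The forms
$\omega(\theta)=ds\wedge\theta$, $\theta\in N$, then generate
$\Omega^2_R(A)$. Moreover $i_D\omega(\theta)=\theta$, which is closed
because $\Omega^2_R(C)=0$. Proposition \ref{Prop_Vol} gives
$C\cong\Sym_R(N)$.
\end{proof}

\begin{rem}
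Van den Essen's theorem is a consequence of this proof. For $A=R^{[2]}$ one
can take $N=R$, so $A=R[f,s]$ with $D=\partial/\partial s$. Over a
non-Noetherian $\Q$-algebra, the derivation and a relation
$\sum a_iD(b_i)=1$ are defined over a finitely generated $\Q$-subalgebra,
and the same conclusion follows by base change.
\end{rem}

\section{An example}\label{Sec_Ex}

This section is not used in the proof. The example is of a familiar type
(compare \cite{Yanik} and \cite[Example 5.1]{BaDa}). It shows that one
cannot always take $S=R$ in Proposition \ref{Prop_Pic}(I).

\begin{ex}\label{Ex}
Let $R=\Q[t^2,t^3]\subset S=\Q[t]$ and $\m=t^2S$. Put $z=x+tx^2$ and
$C=\Q[z]+t^2S[x]$. Since $(S/\m)[x]=(S/\m)[z]$, Milnor patching
\cite[\S2]{Milnor} shows that $C$ is projective over $R$, with $C_S=S[x]$
and $C/\m C=\Q[z]$. As $S[x]=C+tC$, the Artin--Tate lemma shows that $C$ is
finitely generated. So $C$ is an $\A{1}$-fibration over $R$.

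Suppose that $C_\m=R_\m[g]$. Then $S_\m[g]=S_\m[x]$, so $g=ax+b$ with
$a\in S_\m^*$ and $b\in S_\m$. On the other hand,
$g\equiv p(z)\equiv p(x)+tx^2p'(x)\pmod{t^2}$ for a polynomial $p$ over
$\Q$. Reduction modulo $t$ gives $\deg p=1$, and then $g$ has a nonzero
$x^2$ term, a contradiction. Thus $C$ is not the symmetric algebra of an
invertible module. By Proposition \ref{Prop_Vol}, applied to $A=C[y]$ and
$D=\partial/\partial y$, the module $\Omega^2_R(A)$ is not extended from
$R$. It becomes free over $A_S=S[x,y]$.
\end{ex}

\begin{rem}\label{Rem_BD}
The proof of Theorem 4.4 in the arXiv version of \cite{BaDa} uses Asanuma's
isomorphism $A\otimes_RB\cong\Sym_B(E)$, where $B=R^{[n]}$ and $E$ is
projective, and treats $D\otimes1$ as a $B$-derivation of the right-hand
side. That step needs further justification, because Asanuma's theorem
provides only an isomorphism of $R$-algebras. A $B$-linear one would
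specialize along $B\to R$ to make $A$ a symmetric algebra over $R$, which
is impossible in Example \ref{Ex}. The proof given here does not depend on
that step.
\end{rem}

\end{document}
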